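\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fJ}{{\mathfrak J}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\wF}{{\widehat F}}
\newcommand{\half}{\frac12}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
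\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Anomaly Equations and Quantum Curves]{Holomorphic Anomaly Equations and Quantum Curves for Spectral Curves of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhou proved a quadratic recursion for sums over stable graphs and obtained from it the quantum Airy and Catalan curves. We show that the wave function of every immersed spectral curve in $\bC^2$, $\bC^*\times\bC$ or $(\bC^*)^2$ satisfies this recursion, with an explicit propagator. We deduce that in every genus the non-perturbative wave function solves a differential or difference equation of the expected order, and we measure exactly how far such equations are from quantizing the curve itself. In genus zero, the Gukov--Su{\l}kowski conjecture holds literally if and only if the affine curve is smooth. We also extend the canonical quantum curves of Guo and Zhang from genus one to all genera.
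\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two kinds of equations govern the higher genus invariants of a spectral curve $A=0$. The holomorphic anomaly equation \cite{bcov} is a quadratic recursion for free energies. A quantum spectral curve is a linear equation for the wave function $\Psi=\exp\sum_n\hbar^{n-1}S_n$ built from the Eynard--Orantin topological recursion \cite{eo}. Gukov and Su{\l}kowski \cite{gs} conjectured that there is such an equation with classical limit $A$.

Wang and Zhou \cite{wz} traced both kinds of equations to one identity, which describes the cutting of an edge in a sum over stable graphs (see also \cite{wz2}). Weight the vertices by derivatives of functions $F_g(t)$, and the edges by a propagator with $\pd_t\kappa=\kappa^2F_0'''$. Their identity then becomes
\begin{equation}\label{WZ}
\pd_\kappa\wF_g=\half\Big((\pd_t+\kappa F_0''')\pd_t\wF_{g-1}+\sum_{r=1}^{g-1}\pd_t\wF_r\,\pd_t\wF_{g-r}\Big),\qquad g\ge2 .
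\end{equation}
They showed that \eqref{WZ} yields the quantum Airy and Catalan curves. For a general spectral curve they obtained a recursion whose operators are not explicit. They left open the problem of writing down the recursion for the $S_n$ and deriving the quantum curve from it \cite[\S6.3]{wz}.

Much is known about quantum curves by other methods. Bouchard and Eynard \cite{be} treated smooth curves in $\bC^2$ whose Newton polygon has no interior point. In positive genus the wave function must be completed by theta functions \cite{em,boe}. Eynard, Garcia-Failde, Marchal and Orantin \cite{egmo} found differential equations, with apparent singularities, for generic curves in $\bC^2$ of any genus. For curves in $(\bC^*)^2$, which include mirror curves and $A$-polynomials, the results known to us concern special families, such as the rational curves in \cite{we,hs}. Recently Guo and Zhang \cite{gz} conjectured that, at a distinguished zero $w_*$ of the non-perturbative partition function, the wave function is annihilated by the Weyl quantization of $A$ with corrected coefficients. They proved this in genus one, for Weierstrass curves and for mirror curves of local toric weak del Pezzo surfaces. They left the choice of $w_*$ in higher genus open.

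In this work we solve the problem of Wang and Zhou. We consider irreducible curves $\cC=\{A(X,Y)=0\}$ of any genus $\fg$, where $X$ is $x$ or $e^x$, and $Y$ is $y$ or $e^y$. Our standing assumption is that $dx$ and $dy$ have no common zero. Replace $x$ by $x+sy$ in the topological recursion. We prove that the resulting functions $S_n$ satisfy \eqref{WZ} with
\[
t=x,\qquad \kappa=-\frac{s}{1+s\,dy/dx}
\]
(Theorems \ref{thm-S} and \ref{thm-graph}). A regularity condition then fixes the holomorphic ambiguity. In genus zero this gives a closed recursion for the $S_n$ alone (Theorem \ref{thm-amb}).

There are three applications. First, every wave function, completed by theta functions if $\fg>0$, satisfies an equation of order $d=\deg_YA$ with coefficients in $\bC[[\hbar]][X]$ and classical limit
\[
Q(X)A(X,Y),\qquad \deg Q\le(d-1)(\deg_XA-1).
\]
This bound is optimal (Theorem \ref{thm-exist}).

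Second, the classical limits of all equations for a given wave function form an ideal $A\cdot\fJ$, and
\[
\operatorname{codim}\fJ=\delta(\cC)+\#\{\text{zeros of the leading amplitude over }\cC\},
\]
where $\delta(\cC)$ is the delta invariant of the affine curve (Theorem \ref{thm-ideal}). So in genus zero the Gukov--Su{\l}kowski conjecture is true for every smooth curve and false for every singular one.

Third, we construct the point $w_*$ in every genus (Theorem \ref{thm-point}). If the toric closure of $\cC$ is smooth, the corresponding quantum curve has the same polygon as $A$. If the closure is also transversal to the boundary, then for a suitable base divisor the quantum curve is the Weyl quantization of $A$ with only $\fg$ coefficients corrected (Theorem \ref{thm-canon}). The wave function may vanish identically at $w_*$, a possibility also allowed in \cite{gz}. We give a condition that excludes this, and we show that a nonzero solution is always obtained as a normalized limit. All statements are formal in $\hbar$.

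Several ideas used below are not ours. That wave functions transform by Fourier integrals under changes of frame goes back to \cite{adkmv}. For topological recursion, formulas of this type were proved by Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{abdks1,abdks3}, and were applied to quantum curves in \cite{we,hs}. Lemma \ref{lem-omega} and Theorem \ref{thm-S} are infinitesimal forms of that covariance, which we prove directly from the loop equations. The module of Section \ref{sec4} is modelled on Maslov's canonical operator and on the quantization modules of \cite{ds}. Our use of Riemann--Roch follows Krichever's treatment of Baker--Akhiezer functions \cite{kr}.

Section \ref{sec2} fixes the definitions, and Section \ref{sec3} proves the recursion. Section \ref{sec4} studies its regular solutions. The applications occupy Sections \ref{sec5} and \ref{sec6}.

\section{Spectral Curves and Wave Functions}\label{sec2}

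In this section we recall the topological recursion and its wave functions.

\subsection{Spectral curves and frames}

Let $\bS$ be a product of two factors, each equal to $\bC$ or $\bC^*$, with coordinates $X,Y$ and coordinate ring $\cO$. If the first factor is $\bC$, we put $x=X$ and call this variable \emph{additive}. Otherwise we put $x=\log X$ and call it \emph{multiplicative}. We define $y$ in the same way.

Let $A\in\cO$ be irreducible, with $X$ and $Y$ nonconstant on $\cC=\{A=0\}$. Let $\Sigma^\circ$ be the normalization of $\cC$, and $\Sigma$ its smooth compactification, of genus $\fg$. The set $P=\Sigma\setminus\Sigma^\circ$ of \emph{punctures} consists of the poles of $dx$ and $dy$. We always assume that \emph{$dx$ and $dy$ have no common zero}. The curve $\cC$ may be singular.

For $s\in\bC$ put $x_s=x+sy$; we call $s$ the \emph{frame}. A frame is \emph{generic} if the zeros of $dx_s$ are simple, and the pole order of $dx_s$ at each puncture is the larger of those of $dx$ and $dy$. All but finitely many frames are generic. For $s\ne s'$ the forms $dx_s$ and $dx_{s'}$ have no common zero. Unless stated otherwise, $s$ is generic, $t=x_s$, and $\pd_s$ is taken at fixed points of $\Sigma$.

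\subsection{Topological recursion}

Fix a symplectic basis $\fA_j,\fB_j$ of $H_1(\Sigma,\bZ)$. Let $du_j$, $\tau$, $B$ and $E$ be the normalized holomorphic differentials, the period matrix, the normalized Bergman kernel and the prime form \cite{fay}. Near a zero $q$ of $dt$, let $z\mapsto\bar z$ be the local involution preserving $t$. Put $\omega_{0,1}=y\,dt$, $\omega_{0,2}=B$, and
\begin{multline}\label{TR}
\omega_{g,n+1}(z_0,z_I)=\sum_{dt(q)=0}\Res_{z=q}\frac{\int_{\bar z}^zB(z_0,\cdot)}{2(y(z)-y(\bar z))\,dt(z)}\\
\times\Big(\omega_{g-1,n+2}(z,\bar z,z_I)+{\sum}'\omega_{g_1,|I_1|+1}(z,z_{I_1})\,\omega_{g_2,|I_2|+1}(\bar z,z_{I_2})\Big).
\end{multline}
Here $\sum'$ runs over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, and omits the terms containing $\omega_{0,1}$.

We use the following standard facts \cite{eo,beo}. For $2g-2+n>0$ the form $\omega_{g,n}$ is symmetric, has poles only at the zeros of $dt$, and has no residues and no $\fA$-periods. For all $g,n\ge0$ the functions
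\begin{equation}\label{loop}
\frac{\omega_{g,n+1}(z,z_I)+\omega_{g,n+1}(\bar z,z_I)}{dt},\qquad
\frac{\omega_{g-1,n+2}(z,\bar z,z_I)+\sum\omega(z,z_{I_1})\,\omega(\bar z,z_{I_2})}{dt^2}
\end{equation}
are holomorphic at $z=q$, where the sum now includes $\omega_{0,1}$. These are the \emph{loop equations}.

\subsection{Wave functions}

A \emph{base divisor} is a sum $m=\sum_{p\in P}m_p\,p$ with $m_p\in\bC$ and $\sum m_p=1$. Choose lifts of the punctures to the universal cover of $\Sigma$. For $l\in\bC^\fg$ put
\[
\int_{\gamma(z)}=\sum_pm_p\int_p^z+\sum_jl_j\oint_{\fB_j},\qquad u(z)=\sum_pm_p\int_p^zdu .
\]
Define $S_0=\int^zy\,dt$ and
\begin{equation}\label{defS}
e^{S_1}=\frac{e^{2\pi i\,l\cdot u(z)}}{\sqrt{dt}\,\prod_pE(z,p)^{m_p}},\qquad
S_n=\sum_{\substack{2g-1+k=n\\k\ge1}}\frac1{k!}\int_{\gamma(z)}\!\cdots\int_{\gamma(z)}\omega_{g,k}\quad(n\ge2).
\end{equation}
For $\Sigma=\bP^1$ and $m=\infty$ these are the functions of \cite{gs} and \cite[\S6.2]{wz}.

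We fix a square root of the canonical bundle and work with half-differentials. Put $R=\bC[[\hbar]]$. For $\mu\in\bC^\fg$ and $w\in R^\fg$ define the \emph{amplitudes}
\[
\phi^l=\sqrt{dt}\,\exp\sum_{n\ge1}\hbar^{n-1}S_n,\qquad
\phi^{\mu,w}=\sum_{l\in\mu+\bZ^\fg}e^{\pi i\,l\cdot\tau l+2\pi i\,l\cdot w}\phi^l .
\]
For $n\geq 2$ the function $S_n$ is polynomial in $l$, so the sum converges at each order in $\hbar$. Its leading term is
\begin{equation}\label{lead}
\theta_\mu(u(z)+w|_{\hbar=0})\prod_pE(z,p)^{-m_p},\qquad \theta_\mu(v)=\sum_{l\in\mu+\bZ^\fg}e^{\pi i\,l\cdot\tau l+2\pi i\,l\cdot v}.
\end{equation}
The \emph{wave function} is $\Psi^{\mu,w}=e^{S_0/\hbar}\phi^{\mu,w}/\sqrt{dt}$. For $\fg=0$ it is the wave function of \cite{gs}. For $\fg>0$ it is the non-perturbative one of \cite{boe,egmo,gz}, up to a factor independent of $z$. Our $w$ is $w^++\nu$ in the notation of \cite{gz}.

Moving $z$ along $\fA_j$ does not change $S_n$ for $n\ge2$, and moving it along $\fB_j$ increases $l_j$ by one. By the quasi-periodicity of $E$, these two moves multiply $\phi^{\mu,w}$ by
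\begin{equation}\label{mult}
c_j\,e^{2\pi i\mu_j}\qquad\text{and}\qquad c_j'\,e^{-2\pi iw_j},
\end{equation}
where $c_j,c_j'\in\bC^*$ do not depend on $\mu$, $w$ or $s$.

\section{The Quadratic Recursion for a General Spectral Curve}\label{sec3}

In this section we show that a change of frame realizes the edge-cutting operator.

\subsection{A recursion for the Eynard--Orantin differentials}

\begin{Example}\label{ex-airy}
Take $x=z^2/2$, $y=z$ and $m=\infty$. Then $dt=(z+s)dz$, and
\[
S_1=-\half\log(z+s),\qquad S_2=\frac5{24(z+s)^3}.
\]
Both $\pd_sS_2$ and $-\half(\pd_t^2S_1+(\pd_tS_1)^2)$ equal $-\frac58(z+s)^{-4}$.
\end{Example}

The general case rests on the following lemma. In it, $\omega_{0,2}(z,z)$ means the restriction of $B-dt_1dt_2/(t_1-t_2)^2$ to the diagonal, where $t_i=t(z_i)$.

\begin{Lemma}\label{lem-omega}
For $2g-2+n>0$ we have
\begin{equation}\label{rec-omega}
\pd_s\omega_{g,n}=-\half\sum_{i=1}^nd_i\,\frac{\omega_{g-1,n+1}(z_i,z_i,z_I)+\sum'\omega(z_i,z_{I_1})\,\omega(z_i,z_{I_2})}{dt_i^2},
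\end{equation}
where $I=\{1,\dots,n\}\setminus\{i\}$ in the $i$-th term.
\end{Lemma}

\begin{proof}
Put $W_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}/(dt_1\cdots dt_n)$ and $\pd_i=\pd/\pd t_i$. The derivative in $s$ at fixed $t_i$ is $\pd_s^t=\pd_s-\sum_iy(z_i)\pd_i$. Define $T_n=\sum_g\hbar^{2g-2+n}T_{g,n}$ by
\[
T_n=\pd_s^tW_n+\frac\hbar2\sum_i\pd_i\Big(W_{n+1}(z_i,z_i,z_I)+\sum_{I_1\sqcup I_2=I}W(z_i,z_{I_1})W(z_i,z_{I_2})\Big).
\]
Since $y$ and $B$ do not depend on $s$, we have $T_{0,1}=T_{0,2}=0$. In the other cases the terms containing $\omega_{0,1}$ convert $\pd_s^t$ back into $\pd_s$ acting on forms. Thus $T_{g,n}\,dt_1\cdots dt_n$ is the difference of the two sides of \eqref{rec-omega}. We show that it vanishes, by induction on $2g-2+n$.

Regard this difference as a meromorphic form in $z_1$, the other points being generic. Its $\fA$-periods vanish, because the term $i=1$ is exact and the other terms are normalized. It is holomorphic at the punctures, because $1/dt^2$ has at least a double zero there and $\omega_{0,2}(z,z)$ has at most a double pole. Its possibly singular part at $z_1=z_j$ has the form
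\[
\pd_1\frac{f(t_1)}{(t_1-t_j)^2}+\pd_j\frac{f(t_j)}{(t_1-t_j)^2}=\pd_1\pd_j\frac{f(t_1)-f(t_j)}{t_1-t_j},
\]
which is holomorphic. It remains to exclude a pole at a zero $q$ of $dt$.

Define moments by a sum over set partitions of $\{1,\dots,n\}$:
\[
\langle J(z_1)\cdots J(z_n)\rangle=\sum_{\{I_k\}}\prod_kW_{|I_k|}(z_{I_k}).
\]
Colons will indicate that $(t_i-t_j)^{-2}$ is subtracted from $W_2(z_i,z_j)$ for points that are to be brought together on $\Sigma$. Let $\mathcal T$ be the derivation that replaces $W_n$ by $T_n$. Then
\begin{equation}\label{moment}
\mathcal T\Big\langle\prod_iJ(z_i)\Big\rangle=\pd_s^t\Big\langle\prod_iJ(z_i)\Big\rangle+\frac\hbar2\sum_i\pd_i\Big\langle\no{J(z_i)^2}\prod_{j\ne i}J(z_j)\Big\rangle .
\end{equation}
For $z$ near $q$ write $J=J(z)$, $\bar J=J(\bar z)$, $e_1=J+\bar J$ and $e_2=J\bar J$. Call an expression \emph{regular} if its moments with any further factors $J(z_i)$, placed away from $q$, are holomorphic in $t$ at $t(q)$. By \eqref{loop}, $e_1$ and $e_2$ are regular. By Cauchy's formula their moments are jointly holomorphic in $(t,s)$.

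For a second point $z'$ near $z$ we have
\[
\no{e_1e_1'}=e_1e_1'-\frac2{(t-t')^2},\qquad \no{e_2e_1'}=e_2e_1'-\frac{e_1}{(t-t')^2}.
\]
The moments of these expressions are meromorphic in $(t,t')$. The right sides show that there is no pole along $t=t(q)$ or $t'=t(q)$. The left sides show that there is none along $t=t'$. So the moments are holomorphic. Consequently
\begin{align*}
\pd_t(\no{J^2}+\no{\bar J^2})&=\pd_t(\no{e_1^2}-2e_2),\\
(\pd_t\no{J^2})\bar J+J\,\pd_t\no{\bar J^2}&=2\,\no{e_2\,\pd_te_1}
\end{align*}
are regular.

Now apply \eqref{moment} to a moment of $e_1$ or $e_2$. We have just shown that the first term, and the sum of the terms belonging to $z$ and $\bar z$, are holomorphic at $q$. The remaining terms are obtained from moments of $e_1$ or $e_2$ by operations on the other points, so they are holomorphic too. The expressions \eqref{loop} are linear combinations of such moments, with coefficients that are polynomials in the $W$'s of the other points. Hence their images under $\mathcal T$ are holomorphic at $q$. By the induction hypothesis, this says that
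\[
T_{g,n}(z,z_I)+T_{g,n}(\bar z,z_I)\quad\text{and}\quad y(\bar z)T_{g,n}(z,z_I)+y(z)T_{g,n}(\bar z,z_I)
\]
are holomorphic. As $dy(q)\ne0$, the function $T_{g,n}$ has at most a simple pole at $q$. So $T_{g,n}\,dt$ is holomorphic there.
\end{proof}

\subsection{A recursion for $S_n$}

\begin{Theorem}\label{thm-S}
After subtracting from $S_2$ a rational function of $s$ that does not depend on $z$ or $l$, we have
\begin{equation}\label{rec-S}
\pd_sS_n=-\half\Big(\pd_t^2S_{n-1}+\sum_{r=1}^{n-1}\pd_tS_r\,\pd_tS_{n-r}\Big),\qquad n\ge2 .
\end{equation}
\end{Theorem}

\begin{proof}
Put $G_{g,k}=\int_{\gamma(z_1)}\cdots\int_{\gamma(z_k)}\omega_{g,k}$ for $2g-2+k>0$, and
\[
G_{0,2}=\log\frac{E(z_1,z_2)}{t_1-t_2}+\sum_{j=1,2}\Big(2\pi i\,l\cdot u(z_j)-\sum_pm_p\log E(z_j,p)\Big).
\]
Then $S_n=\sum_{2g-1+k=n}G_{g,k}(z,\dots,z)/k!$ for all $n\ge1$, and
\[
\frac1{dt_1}\int_{\gamma(z_2)}B(z_1,\cdot)=\pd_1G_{0,2}+\frac1{t_1-t_2}.
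\]

We integrate \eqref{rec-omega}, for $\omega_{g,k}$, over the chains $\gamma(z_1),\dots,\gamma(z_k)$. First move the base points slightly off the punctures, differently for each chain. Each summand is $d_1\cdots d_k$ of a meromorphic function on the $k$-th power of the universal cover, so it can be integrated separately and in any order. The $i$-th summand gives its boundary values at $z_i$ and at the base points of the $i$-th chain.

Now return the base points to the punctures, one chain at a time. At a puncture $1/dt^2$ has at least a double zero, and $\int_\gamma B$ has at most a simple pole. So the values at the base points tend to zero, except for $(g,k)=(0,3),(1,1)$ at simple poles $p$ of $dt$. There they tend to $(\Res_pdx_s)^{-2}$ times a number depending only on $m_p$. These constants have a rational primitive in $s$, which we subtract from $S_2$.

Apart from these constants, we obtain
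\begin{multline*}
\pd_sG_{g,k}=-\half\sum_i\Big((\pd_1\pd_2G_{g-1,k+1})(z_i,z_i,z_I)+{\sum}'\pd_iG(z_i,z_{I_1})\,\pd_iG(z_i,z_{I_2})\Big)\\
-\sum_{i<j}\frac{\pd_iG_{g,k-1}(z_{\hat\jmath})-\pd_jG_{g,k-1}(z_{\hat\imath})}{t_i-t_j},
\end{multline*}
where $z_{\hat\jmath}$ omits $z_j$. For $(0,3)$ we used $\sum_i\prod_{j\ne i}(t_i-t_j)^{-1}=0$. Finally we restrict to the diagonal, as in \cite{ms}. Each quotient in the last sum tends to $\pd_1^2G_{g,k-1}$, and
\[
\pd_t^2\,G_{g,k}(z,\dots,z)=k\,\pd_1^2G_{g,k}+k(k-1)\,\pd_1\pd_2G_{g,k}.
\]
Dividing by $k!$ and summing over $2g-1+k=n$ gives \eqref{rec-S}.
\end{proof}

From now on $S_2$ is normalized as in this theorem.

\subsection{Realization by stable graphs}

Let $\mathcal G^c_{g,0}$ be the set of connected stable graphs of genus $g$ without legs. Given functions $F_g$ of one variable and a propagator $\kappa$, put $\wF_1=F_1+\half\log\kappa$ and
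\begin{equation}\label{graph}
\wF_g=\sum_{\Gamma\in\mathcal G^c_{g,0}}\frac{\kappa^{|E(\Gamma)|}}{|\Aut\Gamma|}\prod_{v\in V(\Gamma)}F_{g(v)}^{(\val v)},\qquad g\ge2 .
\end{equation}
Theorem 4.2 of \cite{wz} states that \eqref{WZ} holds whenever $\kappa'=\kappa^2F_0'''$.

\begin{Theorem}\label{thm-graph}
Let $S_n^s$ be any solution of \eqref{rec-S} such that $S_0^s=\int y\,dx_s$ and $e^{S_1^s}\sqrt{dx_s}$ is independent of $s$, for example \eqref{defS}. Fix a frame $s_0$, regard $F_g=S_g^{s_0}$ as functions of $x_{s_0}$, and put
\begin{equation}\label{kappa}
\kappa=-\frac{s-s_0}{1+(s-s_0)F_0''}.
\end{equation}
Then \eqref{rec-S} is the recursion \eqref{WZ}, and $S_n^s=\wF_n$ for all $n\ge2$.
\end{Theorem}

\begin{proof}
Write $\pd$ or a prime for $d/dx_{s_0}$, and put $\lambda=dx_s/dx_{s_0}=1+(s-s_0)F_0''$. Then
\[
\kappa'=\kappa^2F_0''',\qquad \pd_s\kappa=-\lambda^{-2},\qquad \pd_{x_s}=\lambda^{-1}\pd,\qquad \pd_{x_s}^2=\lambda^{-2}(\pd+\kappa F_0''')\pd .
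\]
These formulas turn \eqref{rec-S} into \eqref{WZ}. Moreover $S_1^s=F_1-\half\log\lambda$ has the same derivative as $\wF_1$. For $n\ge2$ the functions $S_n^s$ and $\wF_n$ agree at $s=s_0$. By induction they have the same derivative in $s$.
\end{proof}

\subsection{The original frame}

The frame $s=0$ need not be generic. By Theorem \ref{thm-graph}, however, $S_n^s$ is rational in $s$ for $n\geq2$, and it is finite at $s=0$ for generic $z$. We \emph{define} the wave function of $(x,y)$ by setting $s=0$. The next lemma shows that this is the usual one in the usual situation. In the remaining cases, such as higher ramification, formula \eqref{TR} generally needs modification (see \cite{abdks2}), and our results refer to the definition just given.

\begin{Lemma}\label{lem-limit}
Suppose that the zeros of $dx$ on $\Sigma^\circ$ are simple. Suppose also that $dx\cdot dy$ has at least a double pole at every puncture where $\ord dy<\ord dx$. Apply \eqref{TR} to $(x,y)$, with residues at the zeros of $dx$ on $\Sigma^\circ$. The resulting functions \eqref{defS} agree with $S_n^0$ up to constants independent of $z$ and $l$. The iterated $\fB$-periods of the stable $\omega_{g,k}$ are the limits of those in the frames $s\to0$.
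\end{Lemma}

\begin{proof}
Let $p$ be a puncture where $dx\sim c_1\zeta^{i-1}d\zeta$ and $dy\sim c_2\zeta^{j-1}d\zeta$ with $j<i$. Then $i+j\le0$. Put $s=\rho^{i-j}$ and $\zeta=\rho v$. As $\rho\to0$,
\[
\rho^{-i}dx_s\to(c_1v^{i-1}+c_2v^{j-1})dv,\qquad\rho^{-j}dy\to c_2v^{j-1}dv .
\]
So $i-j$ zeros of $dx_s$ approach $p$, with distinct nonzero limits in $v$. Call them the cluster of $p$. The zeros lying in no such cluster tend to the zeros of $dx$ on $\Sigma^\circ$, and form the main cluster. Write each residue as an integral over a small circle, fixed in the coordinate $v$ for the cluster of $p$ and fixed in $\Sigma$ for the main cluster.

Iterating \eqref{TR} expresses $G_{g,k}$ as a finite sum of integrals, indexed by connected trivalent graphs whose vertices are assigned to clusters. A vertex carries the factor $1/(2(y(z)-y(\bar z))dx_s)$. In the cluster of $p$ this is $\rho^{-i-j}$ times a convergent factor, so it converges. An edge carries $B$ or $\int_{\bar z}^zB$. This converges, and its limit is zero if the edge joins different clusters. A leg carries $\int_\gamma B$ or its integral from $\bar z$ to $z$. In the cluster of $p$ the form $\int_\gamma B$ tends to $-m_p\,dv/v$.

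Thus only graphs lying in one cluster survive. The main cluster gives the recursion for $(x,y)$. The others give constants independent of $z_1,\dots,z_k$ and $l$, and these constants vanish if $\gamma$ is replaced by a $\fB$-cycle.
\end{proof}

\section{Regular Solutions of the Recursion}\label{sec4}

In this section we make the solutions of the recursion into a module over the quantized coordinate ring of $\bS$.

\subsection{The heat equation}

Let $\nabla\phi=\sqrt{dt}\,\pd_t(\phi/\sqrt{dt})$. This is the Lie derivative of a half-differential along $\pd_t$. For $\phi=\sqrt{dt}\exp\sum_{n\ge1}\hbar^{n-1}S_n$, with leading term independent of $s$, the recursion \eqref{rec-S} is equivalent to
\begin{equation}\label{heat}
\pd_s\phi=-\frac\hbar2\nabla^2\phi .
\end{equation}
This equation is linear and does not involve $l$. So $\phi^{\mu,w}$ solves it. We write $\phi=\sum_k\hbar^k\phi_k$, and words such as ``holomorphic'' refer to every coefficient.

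\begin{Lemma}\label{lem-prop}
Data in one generic frame $s_0$ extend to a unique solution of \eqref{heat}. Its coefficients are rational in $s$, with poles only where $dx_s=0$, and are obtained from the data by differential operators with meromorphic coefficients. Moreover:
\begin{enumerate}
\item If the solution is holomorphic at $q\in\Sigma^\circ$ in one generic frame with $dx_s(q)\ne0$, then it is so in all such frames.
\item If $\zeta^{-\varrho}\phi$ is holomorphic at a puncture $\zeta=0$ in one generic frame, where $\varrho\in\bC$, then it is so in all generic frames.
\end{enumerate}
\end{Lemma}

\begin{proof}
In a local coordinate, $\nabla=(x_s')^{-1}(\pd_\zeta-x_s''/2x_s')$. The equation reads $\pd_s\phi_0=0$ and $\pd_s\phi_k=-\half\nabla^2\phi_{k-1}$. Suppose that $\phi_{k-1}$ is rational in $s$, is bounded at $s=\infty$, and has a pole only at the root of $x_s'$. Then $\nabla^2\phi_{k-1}$ has only that pole and is $O(s^{-2})$, so it has no residue. Hence $\phi_k$ has the same three properties, and it can be computed by integrating along any path of frames. For (1), choose a path on which $dx_s(q)\ne0$, so that $\nabla$ is holomorphic at $q$. For (2), choose a path of generic frames. Along it $\nabla$ is a holomorphic combination of $\zeta\pd_\zeta$ and $1$.
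\end{proof}

\begin{Definition}
Fix a base divisor $m$ and a character $\chi:\pi_1(\Sigma^\circ)\to R^\times$. For an integral divisor $D=\sum_{p\in P}d_p\,p$, let $M(D)$ be the $R$-module of multivalued solutions $\phi$ of \eqref{heat} such that, in every generic frame:
\begin{enumerate}
\item $\phi$ is meromorphic on $\Sigma^\circ$, with poles only at the zeros of $dx_s$;
\item continuation along a loop multiplies $\phi$ by the value of $\chi$;
\item $\zeta^{m_p+d_p}\phi$ is holomorphic at each puncture $p$.
\end{enumerate}
Put $M=\bigcup_DM(D)$. A \emph{regular solution} is an element $\phi\in M(0)$, for some $\chi$, with $\phi_0\ne0$.
\end{Definition}

By Section \ref{sec2}, every nonzero $\phi^{\mu,w}$ is a power of $\hbar$ times a regular solution.

The leading term of any element of $M$ is independent of $s$. Since different frames have no ramification point in common, \emph{the leading term is holomorphic on $\Sigma^\circ$}. In particular a regular solution has
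\[
\dv\phi_0=Z-m,\qquad Z\ge0 .
\]
The residue theorem for $d\log(\phi_0^2/dx)$ gives $\deg Z=\fg$.

Fix such a $\phi$. For $\varphi\in M$ put $\sigma(\varphi)=\varphi_0/\phi_0$. This is a meromorphic function on $\Sigma$, and $\ker\sigma=\hbar M$. Write $H^0(D)$ for the space of meromorphic functions with $\dv f\ge-D$, and $h^0(D)$ for its dimension.

\begin{Lemma}\label{lem-rank}
We have $\sigma(M(D))\subset H^0(Z+D)$. Any elements of $M(D)$ whose images span $\sigma(M(D))$ generate $M(D)$ over $R$. In particular $M(D)$ has rank at most $h^0(Z+D)$.
\end{Lemma}

\begin{proof}
The inclusion holds because $\dv\varphi_0\ge-m-D$. Given $\varphi\in M(D)$, subtract a combination of the chosen elements with the same image, divide by $\hbar$, and repeat.
\end{proof}

\subsection{Realization of the quantum operators}

In the frame $s$ put
\[
\hat y=y+\hbar\nabla,\qquad\hat x=x-s\hbar\nabla=x_s-s\hat y .
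\]
Then $[\hat y,\hat x]=\hbar$. Both operators commute with $H=\pd_s+\frac\hbar2\nabla^2$. Indeed,
\[
[\pd_s,\nabla]=-(\pd_ty)\nabla-\tfrac12\pd_t^2y=-\tfrac12[\nabla^2,y],
\]
so $[H,\hat y]=0$; and $[H,x_s]=\hat y=[H,s\hat y]$.

For $f=\xi x+\eta y$ and $c=\eta-s\xi$ we have
\begin{equation}\label{exp}
e^{\xi\hat x+\eta\hat y}=e^f\exp\Big(\sum_{k\ge1}\frac{(c\hbar)^k}{(k+1)!}\pd_t^kf\Big)e^{c\hbar\nabla}.
\end{equation}
Each coefficient of $\hbar$ is entire in $\xi,\eta$, so this operator also commutes with $H$. The \emph{Weyl quantization} of $X^iY^j$ is obtained from \eqref{exp} as follows. If $x$ is multiplicative, set $\xi=i$. If it is additive, apply $\pd_\xi^i$ at $\xi=0$. Treat $y$ likewise. By linearity this defines $\widehat F$ for all $F\in\cO$, and \eqref{exp} gives
\begin{equation}\label{first}
\widehat F=F+\hbar\Lie_{(\pd_yF-s\pd_xF)\pd_t}+O(\hbar^2).
\end{equation}
For $F=A$ the first term vanishes on $\Sigma$, and the vector field is $1/\Omega$, where
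\[
\Omega=dx/\pd_yA=-dy/\pd_xA .
\]

Let $\cW$ be the algebra of \emph{finite} $R$-linear combinations of quantized monomials, with the relations given by $[\hat y,\hat x]=\hbar$. The image of an operator in $\cW/\hbar\cW=\cO$ is its \emph{symbol}. Put $D_X=-\dv X$ if $x$ is multiplicative, and let $D_X$ be the polar divisor $(X)_\infty$ if $x$ is additive. Define $D_Y$ similarly.

For $k\ge1$ the functions $\pd_t^kf$ are single-valued and have poles only at the zeros of $dt$. Also $\nabla$ does not lower the order at a puncture. Hence $M$ is a $\cW$-module, and
\begin{equation}\label{filt}
\widehat{X^iY^j}\,M(D)\subset M(D+iD_X+jD_Y),\qquad\sigma(\widehat F\varphi)=F\sigma(\varphi).
\end{equation}

For $L\in\cW$, the solution $L\phi$ vanishes if and only if it vanishes at $s=0$. There, multiplication by $e^{S_0/\hbar}/\sqrt{dx}$ turns $\hat x,\hat y$ into $x,\hbar\,d/dx$. So $L\phi^{\mu,w}=0$ is equivalent to the usual equation $L\Psi^{\mu,w}=0$.

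\subsection{Fixing the holomorphic ambiguity}

\begin{Theorem}\label{thm-amb}
Fix a generic frame $s_0$ and put $t=x_{s_0}$. Let $\phi_0$ be a half-differential with constant multipliers and divisor $Z-m$, where $Z\ge0$ avoids the zeros of $dt$. Up to a constant factor, there is exactly one regular solution with leading term $\phi_0$ such that, in the frame $s_0$, the forms $dS_n$ with $n\ge2$ have no $\fA$-periods and have poles only at the zeros of $dt$. It is given by
\begin{equation}\label{closed}
dS_n(z)=\sum_{dt(q)=0}\Res_qB(z,\cdot)\sum_{\substack{\Gamma\in\mathcal G^c_{n,0}\\E(\Gamma)\ne\emptyset}}\frac{(-1/S_0'')^{|E(\Gamma)|}}{|\Aut\Gamma|}\prod_{v\in V(\Gamma)}S_{g(v)}^{(\val v)} .
\end{equation}
If $\fg=0$, the functions \eqref{defS} satisfy \eqref{closed}.
\end{Theorem}

\begin{proof}
Take a second generic frame $s$. By Theorem \ref{thm-graph}, $S_n^s=S_n+\Gamma_n$, where $\Gamma_n$ is the part of \eqref{graph} with at least one edge. It involves only derivatives of $S_r$ with $r<n$. So inductively it is a meromorphic function on $\Sigma$.

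By Lemma \ref{lem-prop}, regularity can be tested in the frame $s_0$, except at the zeros $q$ of $dt$, where it can be tested in the frame $s$. The conditions in the frame $s_0$ follow from the requirements on $dS_n$. Since $\phi_0(q)\ne0$, the condition at $q$ is that every $S_n+\Gamma_n$ be holomorphic there. So $dS_n$ must be the normalized differential with the principal parts of $-d\Gamma_n$ at these points, and this choice works. That differential is $\sum_q\Res_qB(z,\cdot)\Gamma_n$.

The result does not depend on $s$. Letting $s\to\infty$ in \eqref{kappa} gives $\kappa=-1/S_0''$, and hence \eqref{closed}. If $\fg=0$, the functions \eqref{defS} meet all the requirements, with $Z=0$.
\end{proof}

The propagator in \eqref{closed} is the one used for topological 1D gravity in \cite[\S7]{wz}. In Example \ref{ex-airy} with $s_0=0$, the sum over graphs for $n=2$ is $-5/(24z^3)$, as it should be.

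\section{Application to Quantum Spectral Curves}\label{sec5}

In this section we find the equations satisfied by a regular solution $\phi$, and hence by any nonzero wave function. We normalize $A$ to be a polynomial not divisible by $X$ or $Y$, and put $d=\deg_YA$ and $e=\deg_XA$.

\subsection{Existence of a quantum curve}

\begin{Theorem}\label{thm-exist}
Every regular solution is annihilated by an operator
\[
L=\sum_{i=0}^{e+(d-1)(e-1)}\ \sum_{j=0}^dL_{ij}(\hbar)\,\widehat{X^iY^j},\qquad L_{ij}\in\bC[[\hbar]],
\]
with symbol $Q(X)A(X,Y)$, where $Q\ne0$ and $\deg Q\le(d-1)(e-1)$. For each $(d,e)$ this bound on $\deg Q$ is optimal.
\end{Theorem}

\begin{proof}
The functions $X$ and $Y$ have degrees $d$ and $e$ on $\Sigma$. Put $n=e+(d-1)(e-1)$ and $D=n(X)_\infty+d(Y)_\infty$. By \eqref{filt}, the solutions $\widehat{X^iY^j}\phi$ with $0\le i\le n$ and $0\le j\le d$ lie in $M(D)$. Their number is
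\[
(n+1)(d+1)=nd+de+2 .
\]
Since $\fg\le(d-1)(e-1)$, we have $\deg D=nd+de>2\fg-2$. So Riemann--Roch gives $h^0(Z+D)=nd+de+1$. By Lemma \ref{lem-rank} there is a linear relation $L$ over $R$, which we may take not divisible by $\hbar$. Its symbol is a nonzero polynomial of bidegree at most $(n,d)$ that vanishes on $\cC$. So it has the stated form.

For optimality, take a smooth curve of bidegree $(d,e)$ in $\bP^1\times\bP^1$, so that $\fg=(d-1)(e-1)$, and take $w$ generic. By Jacobi inversion, \eqref{lead} has $\fg$ simple zeros in $\Sigma^\circ$ with distinct values of $X$. Write $L=\widehat Q\widehat A+\hbar\widehat L_1+O(\hbar^2)$. By \eqref{first}, $Q\Lie_{1/\Omega}\phi_0+L_1\phi_0=0$. Hence $Q$ vanishes at all these zeros.
\end{proof}

\subsection{The ideal of all symbols}

\begin{Example}\label{ex-node}
The factor $Q$ can be needed in genus zero, as is familiar from \cite{is}. Take the nodal cubic $A=y^2-x^2(x+1)$, with $x=z^2-1$, $y=z^3-z$ and $m=\infty$. Then $\Omega=dz/(z^2-1)$ and $\phi_0=\sqrt{dz}$. By \eqref{first}, an equation $(\widehat A+\hbar\widehat A_1+\cdots)\phi=0$ requires $A_1=-z$ on the curve. No polynomial in $x,y$ does this, because $z=\pm1$ both map to the node.
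\end{Example}

Let $\delta(\cC)=\dim\cO(\Sigma^\circ)/\cO(\cC)$, where $\cO(\cdot)$ denotes regular algebraic functions. This number vanishes exactly when $\cC$ is smooth. Let $Z^\circ$ be the divisor of zeros of $\phi_0$ on $\Sigma^\circ$.

\begin{Theorem}\label{thm-ideal}
The symbols of the operators in $\cW$ that annihilate $\phi$ form an ideal $A\cdot\fJ\subset\cO$, and
\[
\dim\cO/\fJ=\delta(\cC)+\deg Z^\circ .
\]
The ideal does not change if we allow all series $\sum_k\hbar^k\widehat L_k$ with $L_k\in\cO$ of unbounded degree.
\end{Theorem}

The proof uses a classical observation.

\begin{Lemma}\label{lem-trace}
A $\cW$-module that is free of finite rank $r$ over $R/\hbar^2$ is zero.
\end{Lemma}

\begin{proof}
Depending on $\bS$, one of the relations
\[
[\hat y,\hat x]=\hbar,\quad\widehat Y\hat x\widehat Y^{-1}=\hat x+\hbar,\quad\widehat X^{-1}\hat y\widehat X=\hat y+\hbar,\quad\widehat Y\widehat X\widehat Y^{-1}=e^\hbar\widehat X
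\]
holds in $\cW$. Take the trace, or the determinant in the last case. We get $r\hbar=0$ in $R/\hbar^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ideal}]
The symbols vanish on $\cC$, so they form an ideal $A\cdot\fJ$. By Theorem \ref{thm-exist}, $\fJ$ contains a nonzero polynomial in $X$. The same count with the variables exchanged gives one in $Y$. So $\cO/\fJ$ has finite dimension.

Put $N=\cW\phi$ and $N_k=\{\varphi\in M:\hbar^k\varphi\in N\}$. We have $N/\hbar N=\cO/A\fJ$, and $\sigma$ is restriction to $\cC$ on this quotient. Therefore
\[
N_1/N\cong(N\cap\hbar M)/\hbar N=(A)/A\fJ\cong\cO/\fJ .
\]
Multiplication by $\hbar$ embeds $N_{k+1}/N_k$ in $N_k/N_{k-1}$. So these spaces have finite dimensions, which stabilize at some $r$. For large $k$ the module $N_{k+2}/N_k$ is free of rank $r$ over $R/\hbar^2$. By Lemma \ref{lem-trace}, $r=0$.

Put $\widetilde N=\bigcup_kN_k$. We have shown that $\widetilde N/N$ has finite dimension. So the kernel and the cokernel of $\hbar$ on this space have the same dimension. Since $\widetilde N\cap\hbar M=\hbar\widetilde N$, this says
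\begin{equation}\label{index}
\dim\cO/\fJ=\dim\sigma(\widetilde N)/\cO(\cC).
\end{equation}

For a Zariski open set $U\subset\Sigma^\circ$, let $\mathcal L_U$ be the space of meromorphic functions on $\Sigma$ whose poles in $U$ are bounded by $Z^\circ$. Put $\mathcal L=\mathcal L_{\Sigma^\circ}$. Then $\sigma(\widetilde N)\subset\mathcal L$, and $\dim\mathcal L/\cO(\cC)=\delta(\cC)+\deg Z^\circ$. By \eqref{index} it remains to prove $\sigma(\widetilde N)=\mathcal L$.

Suppose not, and let $\lambda$ be an eigenvalue of $X$ on the finite-dimensional space $\mathcal L/\sigma(\widetilde N)$. Choose a generic frame such that $X\ne\lambda$ at the zeros of $dx_s$, and let $U$ be the complement of these zeros in $\Sigma^\circ$. Differentials of the second kind with poles in $P$ have arbitrary periods. So there is a series $\vartheta=O(\hbar)$ of such differentials for which $e^{\int\vartheta}\phi_0$ has multipliers $\chi$. In the chosen frame,
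\[
V=e^{\int\vartheta}\phi_0\,\mathcal L_U[[\hbar]]
\]
is a $\cW$-module containing $M$. As $\widetilde N\cap\hbar V=\hbar\widetilde N$, the quotient $V/\widetilde N$ has no $\hbar$-torsion. Hence $V_2=V/(\widetilde N+\hbar^2V)$ is free over $R/\hbar^2$, and $V_2/\hbar V_2=\mathcal L_U/\sigma(\widetilde N)$.

Every meromorphic function is carried into $\cO(\cC)$ by some nonzero polynomial in $X$. So $V_2$ is the direct sum of the generalized eigenspaces of $\widehat X$, and each of them is free over $R/\hbar^2$. They are $\cW$-submodules, because $(\operatorname{ad}\widehat X)^2\equiv0$ modulo $\hbar^2$. By the choice of frame, $\lambda$ is not an eigenvalue on $\mathcal L_U/\mathcal L$. So the generalized eigenspace for $\lambda$ has finite nonzero rank. This contradicts Lemma \ref{lem-trace}.

Finally, suppose that $\sum_k\hbar^k\widehat L_k$ annihilates $\phi$. Choose $K$ with $\hbar^K\widetilde N\subset N$. Then $\sum_{k\le K}\hbar^k\widehat L_k\phi$ lies in $N\cap\hbar^{K+1}M\subset\hbar N$. Hence $L_0\in A\fJ$.
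\end{proof}

\begin{Corollary}\label{cor-GS}
A regular solution is annihilated by an operator with symbol $A$ if and only if $\cC$ is smooth and $\phi_0$ has no zero on $\Sigma^\circ$. In genus zero, for any base divisor, the Gukov--Su{\l}kowski wave function is annihilated by such an operator if and only if $\cC$ is smooth.
\end{Corollary}

\section{Application to Canonical Quantum Curves}\label{sec6}

In positive genus, Corollary \ref{cor-GS} requires the $\fg$ zeros of the theta function to lie at the punctures. In this section we keep them there to all orders in $\hbar$.

\subsection{The canonical point}

Let $Z\ge0$ be a divisor of degree $\fg$ supported on $P$. Choose a half-differential $\phi_0$ with constant multipliers and divisor $Z-m$. For example, multiply $\sqrt{dx}$ by the exponential of a suitable integral of the third kind. Let $\phi^*$ be the solution given by Theorem \ref{thm-amb}, and write $S_n^*$ for its functions $S_n$.

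By Lemma \ref{lem-prop}, $\phi^*\in M(-Z)$. So $\phi^*$ meets the requirements of Theorem \ref{thm-amb} in every generic frame, and up to a constant factor it does not depend on $s_0$. By Corollary \ref{cor-GS}, it is annihilated by an operator with symbol $A$ whenever $\cC$ is smooth.

Choose $\mu,w_0\in\bC^\fg$ such that \eqref{mult} gives the multipliers of $\phi_0$, and define
\begin{equation}\label{wstar}
w_*=w_0-\frac1{2\pi i}\sum_{n\ge2}\hbar^{n-1}\oint_{\fB}dS_n^* .
\end{equation}
Then $\phi^*$ and $\phi^{\mu,w_*}$ have the same multipliers. Up to an invertible factor, the closed non-perturbative partition function is
\[
\mathcal Z_\mu(w)=\sum_{l\in\mu+\bZ^\fg}e^{\pi i\,l\cdot\tau l+2\pi i\,l\cdot w}\exp\sum_{\substack{2g-2+k>0\\k\ge1}}\frac{\hbar^{2g-2+k}}{k!}\oint_{l\cdot\fB}\!\cdots\oint_{l\cdot\fB}\omega_{g,k}.
\]

\begin{Theorem}\label{thm-point}
\begin{enumerate}
\item We have $\phi^{\mu,w_*}=c\,\phi^*$ for some $c\in R$. The factor $c$ is invertible if and only if $h^0(Z)=1$.
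\item There is an arc $w(\epsilon)\in R[[\epsilon]]^\fg$ with $w(0)=w_*$ such that $\phi^{\mu,w(\epsilon)}\neq0$ and its first nonzero coefficient in $\epsilon$ is a multiple of $\phi^*$.
\item If $h^0(Z)=1$, then $w_*$ is the only point $w\equiv w_0\pmod\hbar$ for which $\phi^{\mu,w}\prod_pE(z,p)^{m_p}$ vanishes on $Z$.
\item If $m$ is a single puncture $b$ and $Z\ge b$, then $\mathcal Z_\mu(w_*)=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Special divisors form a proper subvariety of the $\fg$-th symmetric power of $\Sigma$. So there is a holomorphic family $Z_\epsilon=\sum_iz_i(\epsilon)$ with $Z_0=Z$ and $h^0(Z_\epsilon)=1$ for small $\epsilon\ne0$. Apply Theorem \ref{thm-amb} to
\[
\phi_0^\epsilon=\phi_0\prod_i\frac{E(z,z_i(\epsilon))}{E(z,z_i(0))},
\]
which has divisor $Z_\epsilon-m$ and the same $\fA$-multipliers as $\phi_0$. Normalize the $S_n$, $n\geq2$, to vanish at a fixed generic point, and do the same for $\phi^*$. By \eqref{closed}, the coefficients of the resulting solution $\phi^\epsilon$ are holomorphic in $\epsilon$, and $\phi^\epsilon=\phi^*$ at $\epsilon=0$. Define $w(\epsilon)$ as in \eqref{wstar}.

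The solutions $\phi^{\mu,w(\epsilon)}$ and $\phi^\epsilon$ lie in the same module $M(0)$. For $\epsilon\ne0$ this module is generated by $\phi^\epsilon$, by Lemma \ref{lem-rank}. Thus
\[
\phi^{\mu,w(\epsilon)}=c(\epsilon,\hbar)\,\phi^\epsilon .
\]
Evaluation at a generic point shows that the coefficients of $c$ are holomorphic at $\epsilon=0$. So the identity also holds there. The theta function in \eqref{lead} is a section of the line bundle of $Z_\epsilon$. By Riemann's vanishing theorem \cite{fay}, it vanishes identically in $z$ exactly when $h^0(Z_\epsilon)>1$. Hence $c(\epsilon,0)\ne0$ exactly when $h^0(Z_\epsilon)=1$. This proves (1) and (2).

In (3), the point $w_*$ has the stated property by (1). Conversely, if $w$ has it, then $\phi^{\mu,w}/\phi_0$ has a nonzero constant leading term, has poles only at the zeros of $dt$, and is invariant along the $\fA$-cycles. By Theorem \ref{thm-amb}, $\phi^{\mu,w}$ is a multiple of $\phi^*$. Comparing multipliers gives $w=w_*$.

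For (4), the coefficient of the simple pole of $\phi^{\mu,w}$ at $b$ is $\mathcal Z_\mu(w)$ times a unit, while $\phi^*$ has no pole at $b$. Under the hypotheses of Lemma \ref{lem-limit}, the equation passes to the frame $s=0$.
\end{proof}

\subsection{Weyl quantization and the Newton polygon}

Let $\Delta$ be the smallest convex polygon that contains the exponents of $A$ and is closed under replacing the exponent of an additive variable by $0$. For $\bS=(\bC^*)^2$ it is the Newton polygon. Assume that $\Delta$ has dimension two. The projective toric surface $\bS_\Delta$ contains $\bS$, and we call the complement the \emph{boundary}. Let $\overline\cC$ be the closure of $\cC$ in $\bS_\Delta$.

Call a monomial of $\cO$ \emph{adjoint} if its exponent lies in the interior of $\Delta$ after $1$ is added to the exponent of each additive variable. Suppose that $\overline\cC$ is smooth, so that $\overline\cC=\Sigma$. We need two standard consequences of toric vanishing and adjunction \cite{cls}.

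First, the monomials in $\Delta$ span the sections of a Cartier divisor $D_\Delta$ supported on the boundary. Every edge of $\Delta$ contains an exponent of $A$, so $\overline\cC=\dv A+D_\Delta$. Since the structure sheaf of $\bS_\Delta$ has no $H^1$, these monomials span $H^0(D_\Delta|_\Sigma)$.

Second, there are exactly $\fg$ adjoint monomials $P_1,\dots,P_\fg$, and the forms $P_k\Omega$ are a basis of the holomorphic differentials. In other words, the $P_k$ span $H^0(\dv\Omega)$. The divisor $\dv\Omega$ is supported on the punctures.

\begin{Theorem}\label{thm-canon}
Suppose that $\overline\cC$ is smooth.
\begin{enumerate}
\item For every choice of $Z$, $m$ and $\phi_0$, the solutions $\phi^*$ and $\phi^{\mu,w_*}$ are annihilated by an operator $\sum_{(i,j)\in\Delta}A_{ij}(\hbar)\widehat{X^iY^j}$ with symbol $A$.
\item Suppose also that $\overline\cC$ meets the boundary transversally, at smooth points of the boundary. Take $\phi_0=\sqrt\Omega$ and $m=Z-\half\dv\Omega$. Then this operator can be taken to be
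\[
\widehat A+\sum_{k=1}^\fg W_k(\hbar)\widehat P_k,\qquad W_k\in\hbar^2\bC[[\hbar]] .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{thm-point} it suffices to treat $\phi^*$.

(1) Put $D=D_\Delta|_\Sigma$. For $(i,j)\in\Delta$ we have $iD_X+jD_Y\le D$. Indeed, at a puncture the left side is the pole order of the monomial obtained by deleting the additive variables that are finite there, and this monomial lies in $\Delta$. By \eqref{filt}, every operator supported in $\Delta$ maps $\phi^*$ into $M(D-Z)$.

Start with $L=\widehat A$. Suppose that $L\phi^*=\hbar^k\varphi$ with $k\ge1$. Then $\sigma(\varphi)\in H^0(D)$ is the restriction of some $F$ supported in $\Delta$, and $(L-\hbar^k\widehat F)\phi^*=O(\hbar^{k+1})$. The iteration converges $\hbar$-adically.

(2) Let $p$ be a puncture. Let $h$ be the coefficient of $D$ at $p$. Let $\alpha$ be the pole order of $x$ at $p$ if $x$ is additive and has a pole there, and let $\alpha=0$ otherwise. Define $\beta$ likewise for $y$. By transversality these are also the orders along the boundary component through $p$. Along that component $dx\wedge dy$ has a pole of order $1+\alpha+\beta$. As $\Omega$ is, up to sign, the residue of $dx\wedge dy/A$, we get
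\[
\ord_p\Omega=h-1-\alpha-\beta .
\]
The adjoint monomials have at most this pole order along the component. So $\widehat P_k\phi^*\in M(\dv\Omega-Z)$.

We claim that also $\widehat A\phi^*\in M(\dv\Omega-Z)$. This means that $\widehat A\phi^*/\phi_0$ has a pole of order at most $h-1-\alpha-\beta$ at each $p$. Write $\phi^*=G\sqrt\Omega$, where $G=1+O(\hbar)$ is holomorphic at $p$.

Suppose first that $\alpha+\beta>0$. By \eqref{first}, the terms of $\widehat A$ of degree at most one in $\hbar$ contribute $\hbar\,dG/\Omega$, which obeys the bound. The operator $\nabla$ raises the order at $p$ by at least $\max(\alpha,\beta)$. If one variable is multiplicative, its $k$-th derivative in $t$ vanishes to order at least $k(\alpha+\beta)$. By the formulas for $\hat x,\hat y$ and \eqref{exp}, each power of $\hbar$ in a quantized monomial therefore improves the estimate \eqref{filt} by at least $\alpha+\beta$. So the coefficient of $\hbar^k$ in $\widehat A$ creates a pole of order at most $h-k(\alpha+\beta)$. For $k\ge2$ this obeys the bound.

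Suppose next that $\alpha=\beta=0$. Then $dx$ and $dy$ have at most simple poles at $p$. Let $\lambda_1,\lambda_2$ be their residues; the residue of an additive variable is zero. Now $\phi^*$ is $\zeta^{h/2}\sqrt{dt}$ times a unit, and \eqref{exp} gives
\[
e^{\xi\hat x+\eta\hat y}\phi^*=e^{\xi x+\eta y}\exp\Big(\frac{(\eta-s\xi)\hbar}{2(\lambda_1+s\lambda_2)}\,(\xi\lambda_1+\eta\lambda_2+h)\Big)(1+O(\zeta))\,\phi^* .
\]
For the monomials on the edge belonging to $p$ we have $\xi\lambda_1+\eta\lambda_2=-h$, identically in the parameter of an additive variable. So the middle factor is $1$, and these monomials $F$ satisfy $\widehat F\phi^*=(F+O(\zeta^{1-h}))\phi^*$. The other monomials of $\Delta$ satisfy the same estimate by \eqref{filt}. Since $A=0$ on $\Sigma$, we get $\widehat A\phi^*=O(\zeta^{1-h})\phi^*$. This proves the claim.

We can now run the iteration of (1) in $M(\dv\Omega-Z)$, using only adjoint monomials. It starts at order $\hbar^2$, because $\Lie_{1/\Omega}\sqrt\Omega=0$.
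\end{proof}

Let us compare this with \cite[Conjecture 1]{gz}, which uses a single base point $b$. Take $m=b$ and $Z=\fg b$. Choose $\phi_0$ with multipliers of modulus one, so that the characteristic $(\mu,w_0)$ is real. Theorems \ref{thm-point} and \ref{thm-canon}(1) give the following.

\begin{Corollary}\label{cor-GZ}
Let $\overline\cC$ be smooth of genus $\fg\ge1$, and let $b$ be a puncture. There is a zero $w_*$ of the closed non-perturbative partition function at which the wave function based at $b$ is annihilated by the Weyl quantization of $A$, with the coefficients in $\Delta$ corrected by $O(\hbar)$. This wave function is nonzero if $b$ is not a Weierstrass point.
\end{Corollary}

In genus one with $\Omega$ holomorphic, Theorem \ref{thm-canon}(2) applies with $m=Z=b$ and gives the equation proved in \cite{gz}. In every genus, the forms $dS_n^*$ are the WKB corrections of the quantum curve. So its $\fA$-periods receive no corrections from them, and \eqref{wstar} expresses $w_*$ through its quantum $\fB$-periods. We do not address the geometric interpretations of $w_*$ and $W_k$ conjectured in \cite{gz}.

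\subsection{Example: A mirror curve of genus two}

Take the mirror curve of the resolution of $\bC^3/\bZ_5$,
\[
A=X+Y+X^{-2}Y^{-2}+u_1X^{-1}Y^{-1}+u_2 ,
\]
with $u_1,u_2$ such that it is smooth. Its polygon has three primitive edges, so the closure is smooth and transversal to the boundary. Let $p_1,p_2$ be the punctures belonging to the edges through $(-2,-2)$. Then $\dv\Omega=p_1+p_2$. Thus $p_1$ is not a Weierstrass point, and $h^0(2p_1)=1$.

Take $Z=2p_1$ and $m=\frac32p_1-\half p_2$. By Theorems \ref{thm-point} and \ref{thm-canon}, the wave function $\Psi^{\mu,w_*}$ is nonzero and satisfies
\[
\Big(e^{\hat x}+e^{\hat y}+e^{-2\hat x-2\hat y}+u_1(\hbar)\,e^{-\hat x-\hat y}+u_2(\hbar)\Big)\Psi^{\mu,w_*}=0,\qquad u_k(\hbar)=u_k+O(\hbar^2).
\]

\end{document}
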